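\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{mathrsfs}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\triv}{\{1\}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\lcent}{\mathcal{LC}}
\newcommand{\ldlat}{\mathcal{LD}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
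\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Independence at infinity in Kac--Moody groups]{Independence at infinity and centralisers\\ in locally compact Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally compact Kac--Moody groups have been conjectured to have trivial centraliser lattice. We prove this for the Carbone--Garland completion, in every indecomposable indefinite type, over every finite field whose characteristic exceeds the absolute values of the off-diagonal Cartan integers. More strongly, the pro-$p$ unipotent subgroup satisfies no mixed identity on any nonempty open set. The main tool is an independence theorem: finitely many points of a dense orbit in the boundary of the building can be perturbed independently of one another. For the geometric completion, we deduce that the conjecture is equivalent to topological freeness of the boundary action, and that it is implied by Gabber--Kac simplicity.
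\end{abstract}

\maketitle

\section{Introduction}

A totally disconnected locally compact (\tdlc) group has in general no Lie algebra, and much recent work has sought other invariants of a small neighbourhood of the identity. Caprace, Reid and Willis \cite{CRW1,CRW2} build such invariants from the \textbf{locally normal} subgroups, meaning those with open normaliser. Identify two closed subgroups when they agree near the identity. The centralisers of closed locally normal subgroups of $G$ then form the \textbf{centraliser lattice} $\lcent(G)$, and the direct factors of open subgroups form the \textbf{decomposition lattice} $\ldlat(G)$. Either lattice is called \textbf{trivial} if all its members are discrete or open. When $\ldlat(G)$ is trivial, $G$ is said to be \textbf{locally indecomposable}.

These invariants are most effective on the class $\mathscr S$ of nondiscrete, compactly generated, topologically simple \tdlc groups. Most of the familiar constructions of such groups produce commuting locally normal subgroups from the outset, and it is much harder to show that a given group has none. Simple algebraic groups over local fields have trivial centraliser lattice. Caprace, Marquis and Reid \cite[\S1 and \S5.7]{CMR} record the conjecture that locally compact Kac--Moody groups share this property. They prove the weaker property of local indecomposability, for geometric completions that are one-ended and locally finitely generated \cite[Theorem~1.3]{CMR}. Their method extracts an action on a tree from a local direct decomposition, so it gives no conclusion for groups with infinitely many ends, nor for commuting subgroups whose product is not open.

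To state our results, we fix an indecomposable generalised Cartan matrix $A=(a_{ij})_{1\le i,j\le n}$ of indefinite type, and a finite field $k=\bF_q$ of characteristic
\[
p>M_A:=\max_{i\neq j}|a_{ij}|.
\]
\emph{These hypotheses are in force throughout the paper.} We do not assume that $A$ is symmetrisable. The minimal Kac--Moody group of type $A$ over $k$ has three standard completions, related by continuous surjections with compact kernels:
\[
\G(k)\longrightarrow G^\lambda\longrightarrow G .
\]
Here $\G(k)$ is the Mathieu--Rousseau group \cite{Rou}. The \textbf{weight completion} $G^\lambda$ of Carbone and Garland \cite{CG} is defined by the action on a module of regular dominant highest weight $\lambda$; we take it modulo its finite group of scalars. The \textbf{geometric completion} $G$ of R\'emy and Ronan \cite{RR} is defined by the action on the positive building $X$, and belongs to $\mathscr S$. Precise definitions are given in Section~\ref{sec:KM}.

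Our first result establishes the conjecture for the weight completion.

\begin{theorem}\label{intro:LC}
Every nontrivial locally normal subgroup of $G^\lambda$ has trivial centraliser. In particular, $\lcent(G^\lambda)$ and $\ldlat(G^\lambda)$ are trivial.
\end{theorem}

There is no condition on the number of ends. The theorem applies to groups of rank two, which act on trees, as well as to $E_{10}$ and to the Kazhdan groups of \cite{DJ}.

Two commuting locally normal subgroups give an equation $[xgx\inv,h]=1$ that holds for all $x$ near the identity. We exclude every equation of this nature. Let $U^\lambda$ be the image in $G^\lambda$ of the unipotent radical of the positive Borel subgroup; it is an open pro-$p$ subgroup.

\begin{theorem}\label{intro:MIF}
For every nontrivial element $f$ of the free product $U^\lambda*\la x\ra$, the set $\{u\in U^\lambda \mid f(u)=1\}$ is nowhere dense in $U^\lambda$.
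\end{theorem}

Rybak \cite{Ryb} recently showed, using loxodromic dynamics on a hyperbolic space, that the discrete simple non-affine Kac--Moody groups over finite fields satisfy no mixed identity. In Theorem~\ref{intro:MIF} the variable is confined to a compact set and the constants come from a completion, so a different source of flexibility is needed.

That source is the following theorem, which we state here for the geometric completion. Let $\partial X$ be the visual boundary of the Davis realisation of $X$. Let $\Omega\subseteq\partial X$ be the $G$-orbit of the attracting fixed point of a Coxeter element; it is dense in $\partial X$.

\begin{theorem}\label{intro:indep}
Let $z_1,\dots,z_r$ be distinct points of $\Omega$ and let $V$ be an open subgroup of $G$. Then there is an open subgroup $V'$ of $G$ with the following property: for all $u_1,\dots,u_r\in V'$, there exists $u\in V$ such that $uz_i=u_iz_i$ for $i=1,\dots,r$.
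\end{theorem}

For $\PSL_2(k(\!(t)\!))$ the analogous statement fails when $r=4$, because the cross-ratio is preserved. Thus the assumption that $A$ is of indefinite type is needed. So is some assumption on $p$, since in small characteristic this same group occurs as the geometric completion of certain Kac--Moody groups of indefinite type \cite[\S5]{Mar14}.

Theorem~\ref{intro:indep} turns the conjecture for $G$ into a question about the boundary. An action is \textbf{topologically free} if no nontrivial element fixes a nonempty open set pointwise.

\begin{theorem}\label{intro:geo}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\lcent(G)$ is trivial;
\item the action of $G$ on $\partial X$ is topologically free;
\item for every nontrivial $f\in G*\la x\ra$, the set $\{g\in G\mid f(g)=1\}$ is nowhere dense.
\end{enumerate}
Whether or not they hold, no nontrivial locally normal subgroup of $G$ satisfies a law.
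\end{theorem}

The group $\G(k)$ is called \textbf{Gabber--Kac simple} if its positive unipotent radical contains no nontrivial normal subgroup of $\G(k)$. In that case $G^\lambda\to G$ is an isomorphism, and Theorem~\ref{intro:LC} gives the following.

\begin{corollary}\label{intro:GK}
If $G^\lambda\to G$ is injective, in particular if $\G(k)$ is Gabber--Kac simple, then $\lcent(G)$ and $\ldlat(G)$ are trivial.
\end{corollary}

Deciding when Gabber--Kac simplicity holds is \cite[Problem~1]{Mar19}, and we make no claim about it. Thus we do not assert that $G^\lambda$ is topologically simple, and we do not settle the two questions of \cite[\S5.7]{CMR}, which are posed for $G$. Theorems~\ref{intro:LC}--\ref{intro:geo} do not depend on this problem.

\subsection{Structure of the article}
Sections~\ref{sec:tdlc} and~\ref{sec:KM} collect what we need on \tdlc groups and on Kac--Moody groups. Section~\ref{sec:indep} proves the independence theorem, over every finite extension of $k$. An inequality on heights of roots handles two directions, and a commutator calculation passes from two directions to finitely many. In Section~\ref{sec:cent} we apply this theorem to Zariski-generic directions over a large extension of $k$, descend to $k$, and deduce the results above.

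\section{Preliminaries on \tdlc groups}\label{sec:tdlc}

In this section, $G$ denotes an arbitrary \tdlc group.

\subsection{Centralisers}
The \textbf{quasi-centre} $\QZ(G)$ is the subgroup of elements whose centraliser is open. It is trivial when $G\in\mathscr S$, by \cite[Theorem~4.8]{BEW}. The next lemma is standard.

\begin{lemma}\label{lem:QZ}
Assume that $\QZ(G)=\triv$.
\begin{enumerate}
\item A nontrivial locally normal subgroup meets every open subgroup nontrivially.
\item $\lcent(G)$ is trivial if and only if every nontrivial locally normal subgroup has trivial centraliser. In that case $\ldlat(G)$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $H$ is locally normal and $H\cap V=\triv$ with $V$ open. We may assume that $V$ normalises $H$. For $h\in H$ and $v\in V\cap h\inv Vh$, we have $hvh\inv v\inv\in H\cap V$. Hence $H\le\QZ(G)$.

(2) If $H\ne\triv$ is locally normal, then so is $\CC_G(H)=\CC_G(\overline H)$. This centraliser is not open, and by (1) it is discrete only if it is trivial. The last assertion follows because complementary direct factors commute.
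\end{proof}

\subsection{Mixed identities}
For $f\in G*\la x\ra$ and $g\in G$, let $f(g)\in G$ be the result of substituting $g$ for $x$. We call $G$ \textbf{locally mixed identity free} if the closed set $\{g\in G\mid f(g)=1\}$ has empty interior whenever $f\neq1$. Taking $f=[xgx\inv,h]$, we see that every nontrivial locally normal subgroup of such a group has trivial centraliser. Taking $f=[x,g]$, we see that its quasi-centre is trivial.

The following criterion adapts an argument of Ab\'ert \cite{Abe} to words with constants.

\begin{lemma}\label{lem:Abert}
Suppose that for all distinct $g_1,\dots,g_r\in G$ and every identity neighbourhood $V$, there are a $G$-set $Y$, a point $y\in Y$ and an element $u\in V$ that moves $g_1y$ and fixes $g_2y,\dots,g_ry$. Then $G$ is locally mixed identity free.
\end{lemma}
\begin{proof}
Write $f\ne 1$ in reduced form $f=a_rx^{\epsilon_r}a_{r-1}\cdots a_1x^{\epsilon_1}a_0$, where $a_i\in G$, $\epsilon_i=\pm1$, and $a_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$. We use induction on $r$, the case $r=0$ being clear. Suppose that $r\geq 1$ and that $f$ takes the value $1$ on a nonempty open set $O$.

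Let $b_i=a_{i-1}x^{\epsilon_{i-1}}\cdots x^{\epsilon_1}a_0$. Put $f_i=b_i$ if $\epsilon_i=1$, and $f_i=x\inv b_i$ if $\epsilon_i=-1$. For $u,v\in G$, moving the occurrences of $u^{\pm1}$ to the right gives
\begin{equation}\label{eq:word}
f(vu)=f(v)\,t_r\cdots t_1,\qquad\text{where } t_i=f_i(v)\inv u^{\epsilon_i}f_i(v).
\end{equation}
Let $i<j$ and $b=a_{j-1}x^{\epsilon_{j-1}}\cdots x^{\epsilon_{i+1}}a_i$. If $\epsilon_i=\epsilon_j$, then $f_jf_i\inv$ is the subword $bx$ or $x\inv b$ of $f$. Otherwise it equals $b$ or $x\inv bx$, and $b\neq1$ because $f$ is reduced. In each case $f_jf_i\inv$ is conjugate to a nontrivial word with fewer than $r$ occurrences of $x^{\pm1}$. By induction, there is $v\in O$ for which the elements $g_i=f_i(v)$ are distinct.

Choose $y$ and $u$ as in the hypothesis, with $vu\in O$. Then $t_r\cdots t_1=1$ by \eqref{eq:word}. This is impossible, since $t_1$ moves $y$ while $t_2,\dots,t_r$ fix it.
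\end{proof}

\subsection{Coprime automorphisms}

\begin{lemma}\label{lem:coprime}
Let $P$ be a pro-$p$ group and let $\sigma$ be a continuous automorphism with $\sigma^\ell=1$, where $\ell\neq p$ is prime. Then every $\sigma$-stable coset of a closed subgroup of $P$ contains a fixed point of $\sigma$.
\end{lemma}
\begin{proof}
The $\sigma$-stable open normal subgroups form a basis of identity neighbourhoods. In the quotient by any one of them, the image of the coset has cardinality a power of $p$, so it contains a fixed point. The lemma follows by compactness.
\end{proof}

\section{Preliminaries on Kac--Moody groups}\label{sec:KM}

We refer to \cite{Kac} for root systems, to \cite{AB} for buildings, and to \cite{Mar18} for Kac--Moody groups. All Kac--Moody groups are of simply connected type.

\subsection{Roots}
Let $\alpha_1,\dots,\alpha_n$ and $\alpha_1^\vee,\dots,\alpha_n^\vee$ be the simple roots and coroots, so that $\la\alpha_j,\alpha_i^\vee\ra=a_{ij}$. We write $\Delta^+$ for the set of positive roots, $\height$ for the height, and $\WW=\la s_1,\dots,s_n\ra$ for the Weyl group. A real root $\gamma$ has a coroot $\gamma^\vee$ and a reflection $r_\gamma\colon\mu\mapsto\mu-\la\mu,\gamma^\vee\ra\gamma$. We also regard $\gamma$ as a half-space of the Davis complex of $\WW$, bounded by the wall $\partial\gamma$. Each element of $\WW$ sends only finitely many positive roots to negative roots.

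\subsection{The Mathieu--Rousseau group}
Let $K$ be a field of characteristic $p$, and let $\G(K)$ be the Mathieu--Rousseau group of type $A$ over $K$. It depends functorially on $K$. It has a BN-pair with Weyl group $\WW$, whose Borel subgroup $B=B(K)$ is the semidirect product of a torus and a pro-unipotent group $U=U(K)$. We write $x_i\colon K\to U$ for the parametrisation of the $i$th simple root group, and $\bar s_i$ for the standard representative of $s_i$. Products of the $\bar s_i$ along reduced words give representatives $\bar v$ of the elements $v\in\WW$.

Let $\cU$ be Tits' $\bZ$-form of the enveloping algebra and let $\cU^+$ be its positive part. Then $U$ is a multiplicative subgroup of the completion of $\cU^+\otimes K$ with respect to the height. Let $\nn=\bigoplus_{h\ge1}\nn_h\subseteq\cU^+\otimes K$ be the positive part of the Kac--Moody algebra over $K$, graded by height. A set $\Psi\subseteq\Delta^+$ is \textbf{closed} if it contains every root that is a sum of two of its elements. Each such set defines a closed subgroup $U_\Psi$ of $U$. For $\mu\in\Delta^+$ and real $h\geq1$, put
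\[
U_{(\mu)}=U_{\bN\mu\cap\Delta^+},\qquad \Psi(h)=\{\mu\in\Delta^+\mid\height\mu\ge h\},\qquad U_h=U_{\Psi(h)} .
\]
We use the following facts.

\begin{enumerate}[(U1)]
\item The elements of $U_\Psi$ are uniquely expressed as convergent ordered products of twisted exponentials $[\exp]t_ee$, where $t_e\in K$ and $e$ runs over integral bases of the root spaces indexed by $\Psi$. In particular, $U_\Psi$ is topologically generated by the $U_{(\mu)}$ with $\mu\in\Psi$. If $\Psi$ is the disjoint union of closed sets $\Psi_1$ and $\Psi_2$, then $U_\Psi=U_{\Psi_1}U_{\Psi_2}$ \cite[Proposition~3.2 and Lemme~3.3]{Rou}.
\item If $v\in\WW$ and $v\Psi\subseteq\Delta^+$, then $\bar vU_\Psi\bar v\inv=U_{v\Psi}$ \cite[Theorem~C]{Mar14}.
\item The groups $U_h$ are normal in $B$ and form a basis of identity neighbourhoods in $\G(K)$. By (U1), taking the term of height $h$ identifies $U_h/U_{h+1}$ with $\nn_h$ for each integer $h\geq 1$. We have $[U_h,U_{h'}]\le U_{h+h'}$, and the commutator induces the Lie bracket. If $K$ is finite, $U$ is a pro-$p$ group.
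\item If $K$ is finite, then $(U_h)_{h\geq 1}$ is the lower central series of the pro-$p$ group $U$; equivalently, $\nn$ is generated by $\nn_1$ \cite[Proposition~D and its proof]{Mar19}. This uses $p>M_A$.
\end{enumerate}

We write $[H_1,\dots,H_t]$ for a left-normed iterated commutator of subgroups.

\begin{lemma}\label{lem:comm}
Let $K$ be finite and let $m\ge1$ be an integer. There is an integer $m'\geq m$ such that, for every $N\ge m$, the group $U_N$ is topologically generated by the subgroups
\[
[U_{h_1},\dots,U_{h_t}]\qquad\text{with } m\le h_j\le m' \text{ for all } j \text{ and } h_1+\dots+h_t\ge N.
\]
\end{lemma}
\begin{proof}
Let $\vv=\bigoplus_{h\ge m}\nn_h$. The quotient $\vv/[\vv,\vv]$ is a module over the finite-dimensional Lie algebra $\nn/\vv$. By (U4), it is generated by the image of $\nn_m$.

Let $e\in\nn_h$ be the term of height $h$ of some $g\in U_h$. Since $(g-1)^{p^j}=g^{p^j}-1$, the power $e^{p^j}$ belongs to $\nn_{p^jh}$. Hence $(\ad e)^{p^j}=\ad(e^{p^j})$ annihilates $\vv/[\vv,\vv]$ when $p^j\ge m$. By the Poincar\'e--Birkhoff--Witt theorem, $\vv/[\vv,\vv]$ is finite-dimensional.

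Thus there is $m'$ such that the graded Lie algebra $\vv$ is generated by $\nn_m,\dots,\nn_{m'}$. For $h\geq N$, the space $\nn_h$ is then the sum of the brackets $[\nn_{h_1},\dots,\nn_{h_t}]$ with $m\le h_j\le m'$ and $\sum_j h_j=h$. Now apply (U3).
\end{proof}

\subsection{The building}
Let $X(K)$ be the building of $\G(K)$, with fundamental chamber $C_0$, standard apartment $\Sigma$, gallery distance $d$ and Weyl distance $\delta$. A chamber $vC_0$ of $\Sigma$ lies in the real root $\gamma$ if and only if $v\inv\gamma>0$. Any two chambers can be moved into $\Sigma$ by an element of $\G(K)$, and $\Sigma$ contains every minimal gallery between two of its chambers. For a chamber $C=gC_0$, we set
\[
U(C,h)=gU_hg\inv .
\]
This does not depend on the choice of $g$.

\begin{lemma}\label{lem:Lip}
For any chambers $C,C'$, there is $L\ge1$ such that $U(C,Lh)\le U(C',h)$ and $U(C',Lh)\le U(C,h)$ for all $h\ge1$.
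\end{lemma}
\begin{proof}
By symmetry it suffices to obtain the first inclusion, and we may assume that $C=C_0$ and $C'=vC_0$. Take $L$ larger than every $|\height(v\alpha_i)|$ and than the height of every positive root made negative by $v\inv$. If $\height\mu\ge Lh$, then $v\inv\mu>0$ and $\height\mu\le L\height(v\inv\mu)$. The claim follows from (U2).
\end{proof}

\subsection{The geometric and weight completions}\label{subsec:compl}
Since $p>M_A$, the minimal Kac--Moody group is dense in $\G(k)$, and its other completions are quotients of $\G(k)$ \cite[6.3 and 6.11]{Rou}. From now on, $G$ is the image of $\G(k)$ in $\Aut(X)$, where $X=X(k)$. It belongs to $\mathscr S$ \cite[Proposition~11]{CaRe}.

Fix an integral weight $\lambda$ with $\la\lambda,\alpha_i^\vee\ra>0$ for all $i$. Let $e_\lambda$ be a highest weight vector of the irreducible complex module of highest weight $\lambda$, and put $E_K=\cU e_\lambda\otimes_\bZ K$. The group $\G(K)$ acts on $E_K$, compatibly with field extensions. The elements of $U(K)$ act locally unipotently, and the copy of $\SL_2$ attached to each simple root acts rationally. The stabiliser of the line $Ke_\lambda$ contains $B(K)$ and none of the $\bar s_i$, so it equals $B(K)$. We may therefore identify the chamber $gC_0$ with the line $Kge_\lambda$.

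The Carbone--Garland completion is the image of $\G(k)$ in $\GL(E_k)$. We let $G^\lambda$ be its image in $\PGL(E_k)$, with the quotient topology, and let $U^\lambda$ be the image of $U(k)$. As $U(k)$ fixes $e_\lambda$, we may also view $U^\lambda$ as a subgroup of $\GL(E_k)$. By the identification above, $G^\lambda$ acts on $X(K)$ for \emph{every} extension $K$ of $k$. This is the property of the weight completion that we shall exploit.

Note also that the kernel of $G^\lambda\to G$ is contained in $U^\lambda$. Indeed, suppose that $tu\in B(k)$, with $t$ in the torus and $u\in U(k)$, acts trivially on each panel of $C_0$. Then $\alpha_i(t)=1$ for all $i$, so $t$ acts on $E_k$ by a scalar.

\section{Independence of divergent rays}\label{sec:indep}

Throughout this section, $K$ is a finite extension of $k$ and we work in $\G(K)$.

\subsection{A Coxeter element}
Let $w=s_1\cdots s_n$. By \cite{Spe}, the word $(s_1\cdots s_n)^j$ is reduced for all $j\geq 1$. Consequently
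\[
\Phi_j:=\{\mu\in\Delta^+\mid w^{-j}\mu<0\}=\Phi_1\sqcup w\Phi_1\sqcup\dots\sqcup w^{j-1}\Phi_1,
\]
where $\Phi_1$ consists of the $n$ roots $s_1\cdots s_{i-1}\alpha_i$. Put $\Phi=\bigcup_j\Phi_j$. Both $\Phi$ and $\Delta^+\setminus\Phi$ are closed. As $A$ is of indefinite type, no root is periodic under $w$ \cite[Lemma~3.4]{Mar14}. Hence
\begin{equation}\label{eq:escape}
|\height(w^j\mu)|\to\infty\quad\text{as }|j|\to\infty,\qquad\text{for every root }\mu.
\end{equation}

\begin{lemma}\label{lem:eps}
There is $\varepsilon>0$ such that for every $\mu\in\Delta^+$, some $\gamma\in\Phi_1$ satisfies $|\la\mu,\gamma^\vee\ra|\ge\varepsilon\height\mu$.
\end{lemma}
\begin{proof}
The transpose of $A$ is of indefinite type. By \cite[Theorem~4.3]{Kac}, there is a real linear combination $y$ of the simple coroots with $\la\alpha_i,y\ra\le-1$ for all $i$. Thus $|\la\mu,y\ra|\ge\height\mu$. The coroots of the elements of $\Phi_1$ are obtained from the simple coroots by a unitriangular change of basis, so we can write $y=\sum_{\gamma\in\Phi_1}y_\gamma\gamma^\vee$. Take $\varepsilon=(\sum_\gamma|y_\gamma|)\inv$.
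\end{proof}

We fix such an $\varepsilon$. It will be used together with the identity
\begin{equation}\label{eq:reflect}
v\mu=vr_\gamma\mu+\la\mu,\gamma^\vee\ra\, v\gamma\qquad(v\in\WW),
\end{equation}
in which, for fixed $v$ and $\gamma$, the root $vr_\gamma\mu$ is positive once $\height\mu$ is large.

\begin{lemma}\label{lem:monotone}
For every sufficiently large integer $R$, all but finitely many $\mu\in\Phi$ satisfy $\height(w^R\mu)\ge\height\mu$.
\end{lemma}
\begin{proof}
Any $\mu,\gamma\in\Phi$ satisfy $\la\mu,\gamma^\vee\ra>-4$. Indeed, otherwise $\la\gamma,\mu^\vee\ra\le-1$, and applying $\la r_\mu,r_\gamma\ra$ to $\mu$ and $\gamma$ gives infinitely many roots in $\bN\mu+\bN\gamma$. These all lie in any $\Phi_j$ containing $\mu$ and $\gamma$, which is absurd.

So for all but finitely many $\mu\in\Phi$, Lemma~\ref{lem:eps} yields $\gamma\in\Phi_1$ with $\la\mu,\gamma^\vee\ra\ge\varepsilon\height\mu$. The roots in $w^R\Phi_1$ are positive, and by \eqref{eq:escape} they have height at least $1/\varepsilon$ when $R$ is large. Now apply \eqref{eq:reflect} with $v=w^R$.
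\end{proof}

\begin{lemma}\label{lem:walls}
For each $\gamma\in\Phi$, only finitely many walls $\partial\beta$ with $\beta\in\Phi$ meet $\partial\gamma$.
\end{lemma}
\begin{proof}
If $n=2$, distinct walls are disjoint. Assume that $n\ge3$, so that $\WW$ is an irreducible non-affine Coxeter group. By \cite[Lemma~2.6]{CM} and \eqref{eq:escape}, there is $l>0$ such that $\partial\beta$ and $w^l\partial\beta$ are disjoint for all $\beta\in\Phi$. The half-spaces $\beta$ and $w^l\beta$ both contain $C_0$, and both miss $w^jC_0$ for large $j$. They are therefore nested, which means that $\partial\beta$ is $w$-essential in the sense of \cite{CM}.

The reflections $r_\beta$ with $\beta\in\Phi_1$ generate $\WW$, so the parabolic closure of $w$ is $\WW$ by \cite[Lemma~2.7]{CM}. In this situation, \cite[Proposition~2.11]{CM} shows that for any two $w$-essential walls $m,m'$, the wall $w^jm$ is disjoint from $m'$ when $|j|$ is large. Since $\Phi=\bigcup_{j\ge0}w^j\Phi_1$, the lemma follows.
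\end{proof}

\subsection{Rays}

\begin{definition}
Let $\xi$ be the sequence of chambers $\xi(j)=w^jC_0$, $j\geq0$. A \textbf{ray} is a sequence $g\xi$ with $g\in\G(K)$. Two rays $\eta,\zeta$ \textbf{diverge} if the sequence
\begin{equation}\label{eq:defect}
2nj-d(\eta(j),\zeta(j))
\end{equation}
is bounded. We write $\Xi(K)=U(K)\xi$ for the set of rays with origin $C_0$.
\end{definition}

The sequence \eqref{eq:defect} is nondecreasing, so for divergent rays it is eventually constant. A gallery of given reduced type is determined by its extremities; hence a ray is determined by its origin and any tail. For $\beta\in\Phi$, the root group $U_{(\beta)}$ moves $\xi$. As $\Phi$ is infinite, no open subgroup fixes a ray.

\begin{lemma}\label{lem:diverge}
Distinct rays with the same origin diverge.
\end{lemma}
\begin{proof}
We may assume that one of the rays is $\xi$. Interpolate $\xi$ and the other ray by galleries $(C_0,C_1,\dots)$ and $(D_0,D_1,\dots)$ of type $(s_1,\dots,s_n,s_1,\dots)$. Let $i$ be least with $C_i\ne D_i$, and let $\gamma\in\Phi$ be the root whose wall separates $C_{i-1}$ from $C_i$.

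For $j\ge i$, the galleries $(C_i,D_i,D_{i+1},\dots,D_j)$ and $r_\gamma(C_{i-1},C_i,\dots,C_j)$ start at $C_i$ and have the same reduced type. The retraction onto $\Sigma$ centred at $C_i$ therefore sends $D_j$ to $r_\gamma C_j$. Thus $d(C_j,D_j)\ge d(C_j,r_\gamma C_j)$.

Let $m$ be a wall crossed by $(C_i,\dots,C_j)$ and disjoint from $\partial\gamma$. It lies in $-\gamma$ and separates $C_j$ from the whole of $\gamma$. Hence $m$, and by symmetry $r_\gamma m$, separates $C_j$ from $r_\gamma C_j$. By Lemma~\ref{lem:walls}, we obtain $d(C_j,D_j)\ge2(j-i-b)$ for a constant $b$.
\end{proof}

The remainder of this section is devoted to the following theorem.

\begin{theorem}\label{thm:indep}
Let $\eta_1,\dots,\eta_r$ be pairwise divergent rays and let $m\ge1$. There is $N$ such that for all $u_1,\dots,u_r\in U_N$, some $u\in U_m$ satisfies $u\eta_i=u_i\eta_i$ for $i=1,\dots,r$.
\end{theorem}

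\subsection{Two rays}
We first show that an element of large height is a product of two elements, each of which has much larger height when seen from a distant chamber of one of the two rays.

\begin{lemma}\label{lem:two}
Let $\eta,\zeta$ be divergent rays and let $\kappa\ge1$. Every sufficiently large integer $R$ has the following property. Given $m\ge1$, we have
\[
U_h\subseteq\big(U_m\cap U(\eta(R),\kappa h)\big)\cdot\big(U_m\cap U(\zeta(R),\kappa h)\big)
\]
for all sufficiently large $h$.
\end{lemma}
\begin{proof}
Choose $j$ from which the sequence \eqref{eq:defect} is constant. Put $y=\delta(\eta(j),\zeta(j))$, and let $L$ be given by Lemma~\ref{lem:Lip} for the chambers $C_0$ and $\eta(j)$. These choices are independent of $R$.

For $R>j$, the chambers $\zeta(R),\zeta(j),\eta(j),\eta(j+1),\eta(R)$ lie in this order on a minimal gallery. Choose $g\in\G(K)$ that maps this gallery into $\Sigma$ and maps $\eta(j)$ to $C_0$. Then
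\[
g\eta(R)=v_1C_0,\quad g\zeta(R)=v_2C_0,\qquad\text{where } v_1=w^{R-j},\quad v_2=yw^{R-j}.
\]
For $\gamma\in\Phi_1$, the image gallery crosses $\partial\gamma$ exactly once, between $C_0$ and $wC_0$. Hence $v_1\inv\gamma<0$ and $v_2\inv\gamma>0$. By \eqref{eq:escape}, for every sufficiently large $R$ we have
\[
\height(v_1\inv\gamma)\le-\kappa L/\varepsilon\quad\text{and}\quad\height(v_2\inv\gamma)\ge\kappa L/\varepsilon\qquad\text{for all }\gamma\in\Phi_1 .
\]
Fix such an $R$.

Let $\mu\in\Delta^+$ have large height, and choose $\gamma\in\Phi_1$ by Lemma~\ref{lem:eps}. Put $i=1$ if $\la\mu,\gamma^\vee\ra<0$, and $i=2$ otherwise. Then \eqref{eq:reflect}, with $v=v_i\inv$, gives
\[
\height(v_i\inv\mu)\ge\kappa L\height\mu .
\]
It follows from (U1) and (U2) that, for large $h$, the group $U_{h/L}$ is topologically generated by the two compact subgroups
\[
P_i=U_{h/L}\cap U(v_iC_0,\kappa h),\qquad i=1,2.
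\]
For large $h$ the group $U_{h/L}$ fixes $v_1C_0$ and $v_2C_0$, so it normalises $P_1$ and $P_2$. Thus $U_{h/L}=P_1P_2$. To conclude, conjugate by $g\inv$ and observe that $U_h\le U(\eta(j),h/L)\le U_m$ for large $h$.
\end{proof}

\subsection{Finitely many rays}
It is a familiar fact about subdirect products that independence in pairs implies joint independence modulo a term of the lower central series; see for instance \cite{BM}. We need a version that keeps track of heights. The cost of passing from $2$ rays to $r$ rays will be a factor $2r$, which Lemma~\ref{lem:two} can absorb.

\begin{prop}\label{prop:many}
Let $\eta_1,\dots,\eta_r$ be pairwise divergent rays, with $r\ge2$, and let $\kappa\ge1$. Every sufficiently large integer $R$ has the following property. Let $V=U_m$ be contained in each $U(\eta_i(R),1)$, and put $V_i(h)=V\cap U(\eta_i(R),h)$. If $N$ is sufficiently large, then for all $u_1,\dots,u_r\in U_N$ there is $b\in V$ with
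\[
b\in u_iV_i(\kappa N)\qquad\text{for }i=1,\dots,r.
\]
\end{prop}
\begin{proof}
Take $R$ large enough for Lemma~\ref{lem:two} to apply to each pair of rays with the constant $\kappa'=2r\kappa$. The subgroups $V_i(h)$ are open and normal in $V$, and
\begin{equation}\label{eq:add}
[V_i(h),V_i(h')]\le V_i(h+h').
\end{equation}
We claim that for large $N$,
\begin{equation}\label{eq:CRT}
U_N\le V_1(\kappa N)\cdot\bigcap_{i\ge2}V_i(\kappa N).
\end{equation}
Together with its analogues for the other indices, this proves the proposition. Indeed, it provides elements $b_i\in u_iV_i(\kappa N)$ lying in $V_j(\kappa N)$ for all $j\neq i$, and we may take $b=b_1\cdots b_r$.

By Lemma~\ref{lem:two}, there is an integer $m_0\geq m$ such that
\begin{equation}\label{eq:pair}
U_h\le V_1(\kappa'h)\,V_i(\kappa'h)\qquad\text{for all }h\ge m_0\text{ and }i\ge2.
\end{equation}
Let $m_0'$ be associated with $m_0$ by Lemma~\ref{lem:comm}, and let $N\ge r^2m_0'$. The right-hand side of \eqref{eq:CRT} is an open subgroup. It therefore suffices to show that it contains $[U_{h_1},\dots,U_{h_t}]$ whenever $m_0\le h_j\le m_0'$ and $\sum_jh_j\ge N$.

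Call $\sum_{j\in J}h_j$ the weight of a subset $J\subseteq\{1,\dots,t\}$. We partition $\{1,\dots,t\}$ into sets $J_2,\dots,J_r$, each of weight at least $N/r$. To do so, give each of the first $r-2$ sets a weight between $N/r$ and $N/r+m_0'$; what remains has weight at least $2N/r-(r-2)m_0'\ge N/r$.

For $j\in J_i$, apply \eqref{eq:pair} to $U_{h_j}$ with the index $i$. Commutators of normal subgroups distribute over products. Hence $[U_{h_1},\dots,U_{h_t}]$ is contained in the product, over all subsets $J\subseteq\{1,\dots,t\}$, of the groups $H_J=[H_1,\dots,H_t]$, where
\[
H_j=\begin{cases}V_1(\kappa'h_j)&\text{if }j\in J,\\ V_i(\kappa'h_j)&\text{if }j\in J_i\setminus J.\end{cases}
\]
If $J$ has weight at least $N/(2r)$, then \eqref{eq:add} and normality give $H_J\le V_1(\kappa N)$. Otherwise each $J_i\setminus J$ has weight at least $N/(2r)$, and in the same way $H_J\le V_i(\kappa N)$ for every $i\ge2$. This proves \eqref{eq:CRT}.
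\end{proof}

\subsection{Successive approximation}
The errors in Proposition~\ref{prop:many} are small when seen from $\eta_i(R)$. The next lemma shows that their effect on the ray is also small when seen from $\eta_i(0)$.

\begin{lemma}\label{lem:error}
For every sufficiently large integer $R$, there is $h_0$ with the following property. If $\eta$ is a ray, $h\ge h_0$, and $g\in U(\eta(R),h)$ fixes $\eta(0)$, then $g\eta\in U(\eta(0),h)\,\eta$.
\end{lemma}
\begin{proof}
We may assume that $\eta=\xi$. By (U1), we can write $\bar w^{-R}g\bar w^R=ab$ with $a\in U_{\Psi(h)\cap\Phi}$ and $b\in U_{\Psi(h)\setminus\Phi}$. By (U2), $b$ fixes $\xi$. By (U2) and Lemma~\ref{lem:monotone}, the element $a'=\bar w^Ra\bar w^{-R}$ belongs to $U_h$, provided that $R$ and then $h_0$ are large. The rays $g\xi$ and $a'\xi$ have the same origin and agree from the index $R$ onwards, so they are equal.
\end{proof}

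\begin{proof}[Proof of Theorem~\ref{thm:indep}]
We may assume that $r\ge2$. By Lemma~\ref{lem:Lip}, there is $\kappa\geq 1$ such that $U(\eta_i(0),\kappa N)\le U_{2N}$ for all $i$ and all $N\geq 1$. Choose $R$ large enough for Proposition~\ref{prop:many}, with this $\kappa$, and for Lemma~\ref{lem:error}. After increasing $m$, we may assume that $V=U_m$ is contained in $U(\eta_i(0),1)\cap U(\eta_i(R),1)$ for all $i$.

For $v\in V$, the rays $v\eta_i$ and $\eta_i$ agree at the indices $0$ and $R$. Hence there is $N_0\geq m$ such that, for all $N\ge N_0$, the conclusion of Proposition~\ref{prop:many} holds and
\begin{equation}\label{eq:error}
V_i(\kappa N)\,v\eta_i\subseteq U_{2N}\,v\eta_i\qquad\text{for all }v\in V\text{ and all }i.
\end{equation}

Let $\theta_i\in U_{N_0}\eta_i$ for $i=1,\dots,r$. We construct $v_0,v_1,\ldots\in V$ such that
\[
\theta_i\in U_{2^jN_0}\,v_j\eta_i\qquad\text{for all }i\text{ and }j.
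\]
Start with $v_0=1$. Given $v_j$, put $N=2^jN_0$ and write $\theta_i=a_iv_j\eta_i$ with $a_i\in U_N$. Choose $b\in V$ lying in $a_iV_i(\kappa N)$ for all $i$. By \eqref{eq:error},
\[
bv_j\eta_i\in a_iU_{2N}\,v_j\eta_i=U_{2N}\,\theta_i ,
\]
so we may take $v_{j+1}=bv_j$. Let $u$ be an accumulation point of $(v_j)$ in the compact group $V$. Since chamber stabilisers are open, $u\eta_i=\theta_i$ for all $i$. Thus $N_0$ has the required property.
\end{proof}

\section{Centralisers of locally normal subgroups}\label{sec:cent}

\subsection{Generic rays}
To combine Theorem~\ref{thm:indep} with Lemma~\ref{lem:Abert}, we need a single ray on which finitely many given elements all act differently. There is no evident reason for such a ray to exist over $k$, but one always exists over a suitable extension.

For a finite extension $K$ of $k$, let $\sigma$ be the automorphism of $\G(K)$ induced by $t\mapsto t^q$. It preserves $B(K)$ and fixes $\bar w$, so it acts on $\Xi(K)$ by $\sigma(u\xi)=\sigma(u)\xi$. By (U1), its group of fixed points in $U_m(K)$ is $U_m(k)$.

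\begin{lemma}\label{lem:generic}
Let $g_1,\dots,g_r\in U(k)$ have distinct images in $U^\lambda$. There are a prime $\ell\neq p$ and a ray $\eta\in\Xi(K)$, where $K=\bF_{q^\ell}$, such that the rays $\sigma^j(g_i\eta)$, for $1\le i\le r$ and $0\le j<\ell$, are pairwise distinct.
\end{lemma}
\begin{proof}
We first work over an algebraic closure $\bar k$ of $k$. For a finite-dimensional $B(\bar k)$-stable subspace $F$ of $E_{\bar k}$, let $\mathcal P_iF$ be the span of the translates of $F$ under the minimal parabolic subgroup of type $i$. It is again finite-dimensional and $B(\bar k)$-stable. The big cell of $\SL_2$ is Zariski dense, so $\mathcal P_iF$ is already spanned by the subspaces $x_i(t)\bar s_iF$ with $t\in\bar k$.

Put $F_N=(\mathcal P_1\cdots\mathcal P_n)^N(\bar ke_\lambda)$. Then $F_N\subseteq\mathcal P_iF_N\subseteq F_{N+1}$ for all $i$, so $\bigcup_NF_N$ is stable under $\G(\bar k)$. As $\bar k$ is infinite, this union is stable under the divided powers of the Chevalley generators. It therefore equals $E_{\bar k}$. Choose $N\geq 1$ such that $g_1,\dots,g_r$ have distinct restrictions to $F_N$.

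Let $(i_1,\dots,i_{nN})$ be the sequence $(1,\dots,n)$ repeated $N$ times. For $t\in\bar k^{nN}$, put
\[
\pi(t)=x_{i_1}(t_1)\bar s_{i_1}\cdots x_{i_{nN}}(t_{nN})\bar s_{i_{nN}}=u(t)\bar w^N ,
\]
where $u(t)\in U_{\Phi_N}$. The vectors $\pi(t)e_\lambda$ depend polynomially on $t$ and span $F_N$. Hence none of the polynomial maps $t\mapsto(g_i-g_{i'})\pi(t)e_\lambda$, for $i\ne i'$, is zero. Let $\ell\neq p$ be a large prime. There is then $t\in K^{nN}$ at which none of these maps vanishes, and for which $t_1^q\neq t_1$. Set $\eta=u(t)\xi$.

If $g_i\inv g_{i'}$ fixes the chamber $\eta(N)=\pi(t)C_0$, it stabilises the line spanned by $\pi(t)e_\lambda$. Being locally unipotent, it then fixes this vector, so $i=i'$. Thus the rays $g_i\eta$ are distinct.

Finally, let $\chi\colon U(K)\to K$ be the homomorphism given by the coefficient of the first Chevalley generator. It vanishes on the stabiliser of $s_1C_0$, hence on the stabiliser of $\xi$. It thus induces a function on $\Xi(K)$, whose value at $\sigma^j(g_i\eta)$ is $\sigma^j(t_1)+\chi(g_i)$. Suppose that $\sigma^j(g_i\eta)=\sigma^{j'}(g_{i'}\eta)$. Then $a=\sigma^j(t_1)-\sigma^{j'}(t_1)$ belongs to $k$. Taking the trace from $K$ to $k$ gives $\ell a=0$, so $a=0$. Since $\ell$ is prime and $t_1\notin k$, we get $j=j'$, and then $i=i'$.
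\end{proof}

\subsection{The weight completion}

\begin{proof}[Proof of Theorem~\ref{intro:MIF}]
We verify the hypothesis of Lemma~\ref{lem:Abert} for $U^\lambda$. Let $g_1,\dots,g_r\in U(k)$ have distinct images in $U^\lambda$, and let $m\ge1$. Choose $\ell$, $K$ and $\eta$ by Lemma~\ref{lem:generic}. The $r\ell$ rays $\sigma^j(g_i\eta)$ are pairwise divergent by Lemma~\ref{lem:diverge}. Let $N$ be given by Theorem~\ref{thm:indep} for these rays and $m$, and choose $a\in U_N(K)$ that moves $g_1\eta$.

Consider the set of all $u\in U_m(K)$ such that, for every $j$,
\[
u\,\sigma^j(g_1\eta)=\sigma^j(a)\,\sigma^j(g_1\eta)\qquad\text{and}\qquad u\,\sigma^j(g_i\eta)=\sigma^j(g_i\eta)\quad\text{for }i\ge2 .
\]
This set is nonempty by the choice of $N$. It is a coset of a closed subgroup of $U_m(K)$, and it is stable under $\sigma$. By Lemma~\ref{lem:coprime}, it contains an element $u\in U_m(k)$. This element moves $g_1\eta$ and fixes $g_2\eta,\dots,g_r\eta$. Since $\Xi(K)$ is a $U^\lambda$-set by \S\ref{subsec:compl}, Lemma~\ref{lem:Abert} applies.
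\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:LC}]
The map $G^\lambda\to G$ is open and surjective, so it sends $\QZ(G^\lambda)$ into $\QZ(G)=\triv$. Its kernel lies in $U^\lambda$. Hence $\QZ(G^\lambda)=\QZ(U^\lambda)$, which is trivial by Theorem~\ref{intro:MIF}.

Let $H$ be a nontrivial locally normal subgroup of $G^\lambda$. By Lemma~\ref{lem:QZ}(1), $H\cap U^\lambda$ is nontrivial. Its centraliser in $U^\lambda$ is trivial by Theorem~\ref{intro:MIF}, so $\CC_{G^\lambda}(H)\cap U^\lambda=\triv$. Applying Lemma~\ref{lem:QZ}(1) again, we obtain $\CC_{G^\lambda}(H)=\triv$. The statement on the lattices is Lemma~\ref{lem:QZ}(2).
\end{proof}

\subsection{The geometric completion}
We now take $K=k$ and regard $X$ as a proper CAT(0) space. The element $\bar w$ acts on $X$ as a rank one isometry. For $n=2$ this is clear, as $X$ is a tree. For $n\geq3$ it follows from \cite[\S\S4--5]{CF}, because the parabolic closure of $w$ is irreducible and non-affine.

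Let $\xi^+$ and $\xi^-$ be the attracting and repelling points of $\bar w$, and put $\Omega=G\xi^+$. By \cite[\S III.3]{Bal}, the point $\xi^+$ is joined by a geodesic line to every other point of $\partial X$, and the powers $\bar w^j$ converge to $\xi^+$ uniformly on compact subsets of $\partial X\setminus\{\xi^-\}$. A ray $g\xi$ follows an axis of $g\bar wg\inv$ at bounded distance, and we call $g\xi^+$ its \textbf{endpoint}.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item Two rays diverge if and only if their endpoints are distinct. No open subgroup of $G$ fixes a point of $\Omega$.
\item The action of $G$ on $\partial X$ is faithful and minimal. For any nonempty open sets $O,O'\subseteq\partial X$, there is $g\in G$ with $g(\partial X\setminus O)\subseteq O'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\eta$ and $\zeta$ have the same endpoint, then $d(\eta(j),\zeta(j))$ is bounded, so they do not diverge. Otherwise, they stay at bounded distance from the two halves of a geodesic line. By convexity of the metric, the segments joining the centres of $\eta(j)$ and $\zeta(j)$ all meet a fixed ball. In an apartment containing $\eta(j)$ and $\zeta(j)$, a chamber meeting this segment lies in every half-space that contains both. It therefore lies on a minimal gallery between them. It follows that \eqref{eq:defect} is bounded.

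Every open subgroup contains an element that fixes the origin of a given ray and moves the ray. By Lemma~\ref{lem:diverge}, this element moves the endpoint.

(2) The only fixed points of $\bar w$ in $\partial X$ are $\xi^\pm$. By (1), applied to the Coxeter elements $w$ and $w\inv$, both have infinite $G$-orbit. Thus $G$ is non-elementary and contains a rank one isometry, so it acts minimally on its limit set \cite[Theorem~1.1]{Ham}. The limit set is $\partial X$ by cocompactness. The action is faithful since $G$ is topologically simple.

By minimality, some conjugate of $\bar w$ has its repelling point in $O$. Its powers contract $\partial X\setminus O$ to a point, and this point can be moved into $O'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:indep}]
Choose rays with endpoints $z_1,\dots,z_r$. They are pairwise divergent by Lemma~\ref{lem:boundary}(1). Since the images of the groups $U_m$ form a basis of identity neighbourhoods in $G$, the result follows from Theorem~\ref{thm:indep}.
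\end{proof}

Combining Theorem~\ref{intro:indep} with Lemma~\ref{lem:boundary}(1), we obtain the following.

\begin{corollary}\label{cor:sep}
Let $F\subseteq\Omega$ be finite, let $z\in\Omega\setminus F$, and let $V$ be an open subgroup of $G$. Then $z$ has infinite orbit under the pointwise stabiliser of $F$ in $V$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{intro:geo}]
We have already noted in Section~\ref{sec:tdlc} that (iii) implies (i).

Assume (ii), and let $g_1,\dots,g_r\in G$ be distinct. The points $y\in\partial X$ for which $g_1y,\dots,g_ry$ are distinct form a dense open set. This set meets $\Omega$ by minimality. Corollary~\ref{cor:sep} then verifies the hypothesis of Lemma~\ref{lem:Abert}, so (iii) holds.

Assume that (ii) fails, so that some $g\ne1$ fixes a nonempty open set pointwise. Choose nonempty open sets $O_1,O_2\subseteq\partial X$ and a compact open subgroup $V$ with $VO_1\cap VO_2=\varnothing$. By Lemma~\ref{lem:boundary}(2), $g$ has a conjugate $g_i$ supported in $O_i$, for $i=1,2$. The $V$-conjugates of $g_i$ generate a nontrivial locally normal subgroup $H_i$ supported in $VO_i$. As the action is faithful, $H_1$ and $H_2$ commute. By Lemma~\ref{lem:QZ}(2), (i) fails.

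For the last assertion, let $H\neq\triv$ be normalised by an open subgroup $V$. Let $Y$ be the set of points of $\Omega$ not fixed by $H$. It is $H$-invariant, and it is nonempty because $\Omega$ is dense and the action is faithful. For $h\in H$ and $v\in V$, the commutator $vh\inv v\inv h$ belongs to $H$, and
\begin{equation}\label{eq:last}
vh\inv v\inv h\,z=vz\qquad\text{whenever $v$ fixes $hz$.}
\end{equation}
Applying this with $hz\neq z$, and using Corollary~\ref{cor:sep}, we see that every $H$-orbit in $Y$ is infinite.

Now let $F\subseteq Y$ be finite and let $z\in Y\setminus F$. Choose $h\in H$ with $h\inv z\notin F\cup\{z\}$. By Corollary~\ref{cor:sep}, some $v\in V$ moves $z$ and fixes $F\cup hF\cup\{hz\}$ pointwise. By \eqref{eq:last}, the element $vh\inv v\inv h$ of $H$ moves $z$ and fixes $F$ pointwise. A group in which the pointwise stabiliser of each finite set fixes no further point satisfies no law \cite[Theorem~1]{Abe}.
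\end{proof}

\subsection{Open questions}
In Theorem~\ref{intro:indep}, the subgroup $V'$ depends on the points $z_i$ and on their number. By Theorem~\ref{intro:geo}, what remains of the conjecture for the geometric completion is whether any independence survives when finite sets are replaced by open sets.

\begin{question}
For which $A$ and $k$ does some nontrivial element of $G$ fix a nonempty open subset of $\partial X$ pointwise?
\end{question}

Our method sees only those elements of $\G(k)$ that act nontrivially on the building over some extension of $k$.

\begin{question}
Can the kernel of $U(k)\to U^\lambda$ contain two nontrivial commuting locally normal subgroups of $\G(k)$?
\end{question}

\end{document}
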